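\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\up}{\underline p}
\newcommand{\uq}{\underline q}
\newcommand{\utau}{\underline \tau}
\newcommand{\ueta}{\underline \eta}
\newcommand{\uxi}{\underline \xi}
\newcommand{\uzeta}{\underline \zeta}
\newcommand{\uL}{\underline L}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

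\title{Maximal Estimates and Kreiss Symmetrizers\\ without Block Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of M\'etivier and Zumbrun that the
uniform Lopatinski condition implies the maximal estimate for symmetric
hyperbolic systems with variable multiplicities. It consists of
Friedrichs' inequality, applied once to the equation and once to its
adjoint. No classification of the characteristics and no auxiliary
boundary value problem is needed. We also give a short proof of their
second main theorem, on the existence of smooth Kreiss symmetrizers when
the characteristics are geometrically regular or totally nonglancing.
The symmetrizers are explicit sums of energy fluxes, and the reduction to
block structure is not used. Kreiss' theorem for strictly hyperbolic
systems is obtained as a special case.
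\end{abstract}

\tableofcontents

\section{Introduction}

Two methods are classical for estimating solutions of hyperbolic boundary
value problems. Friedrichs' method \cite{Fr} is a single integration by
parts, but it requires a symmetric system and a dissipative boundary
condition. Kreiss' method \cite{Kr, Ra, CP} reaches all boundary
conditions satisfying the uniform Lopatinski condition, but it requires a
normal form for the symbol, the block structure of \cite{MO, Maj, Me1}.
Shock waves in magnetohydrodynamics fit neither method.

M\'etivier and Zumbrun \cite{MZ2} closed this gap. Their First Main
Theorem \cite[Theorem 4.2]{MZ2} derives the maximal estimate from the
uniform Lopatinski condition, for symmetric systems whose characteristic
roots are geometrically regular, or totally nonglancing, or nonglancing
and linearly splitting. Their Second Main Theorem
\cite[Theorem 5.6]{MZ2} adds that, if only the first two types occur,
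there are smooth Kreiss symmetrizers. This is the form required for
variable coefficients and for shocks. We give new proofs of both
theorems.

The simplest earlier proof of the first theorem that we know is that of
Gu\`es, M\'etivier, Williams and Zumbrun \cite{GMWZ}, who discovered that
the assumptions on the roots can be dropped; Eller \cite{El} extended
their argument to characteristic boundaries. One constructs a maximally
dissipative boundary condition, shows that the corresponding problem is
solvable with uniform bounds, subtracts its solution, and estimates the
remainder. In Section 2 we remove the auxiliary problem, together with
the existence theorem and the dimension count behind it. The component of
the trace orthogonal to the stable subspace generates a decaying solution
of the adjoint equation, and pairing with that solution gives the
estimate; see Theorem \ref{first}. Testing against adjoint solutions is
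of course an old device, and the proof in \cite{GMWZ} was already short.

The larger saving concerns the second theorem, which the argument of
\cite{GMWZ} does not give. Some assumption on the roots is necessary
there, by a counterexample of M\'etivier \cite{Me2}. At a geometrically
regular root, the known proof factors the characteristic polynomial by
Weierstrass preparation and builds a smooth invariant subspace for each
factor \cite{Me1}, \cite[Appendix C]{MZ2}. It then brings each block to
Ralston's real normal form \cite{Ra}. Finally it applies Kreiss'
construction, in which a constant matrix is corrected twice: once to keep
symmetry at real frequencies, and once to gain positivity at complex
frequencies. In Section 4 these steps are replaced by a telescoping
identity (Lemma \ref{flux}) and the positivity of the Hilbert matrix
(Lemma \ref{hilbert}); see Theorem \ref{second}. This part does not use
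symmetry, so it also proves Kreiss' theorem.

Several ingredients of Section 4 have a history. Our fluxes are
B\'ezout forms, familiar from the energy method for scalar equations; see
Sakamoto \cite{Sa} and Volevich--Gindikin \cite{VG}. Improving a boundary
term by adding the fluxes of derivatives is the idea of Blokhin's
dissipative integrals \cite{Bl}. The Hankel shape of the symmetrizer at a
glancing point is Kreiss', and the use of eigenvectors continued to
complex normal frequencies comes from \cite{Me1}. The symmetrizer for
totally nonglancing modes and the notion of a K-family are those of
\cite{MZ2}. Continuity of the stable subspace is deduced from the
symmetrizers as in \cite{MZ1}.

No result of these papers is assumed below; we use only linear algebra
and elementary complex analysis. We do not treat the further criteria of
\cite[Section 6]{MZ2} for smoothness at linearly splitting roots.
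Appendix A settles, by an example, how the dependence on parameters must
be understood in the first theorem.

\section{The Lopatinski condition and maximal estimates}

\subsection{Basic definitions}

Consider an $N\times N$ symbol
\[
L(p,\tau,\eta,\xi)=\tau\Id+A(p,\eta,\xi),\qquad
A(p,\eta,\xi)=\sum_{j=1}^{d-1}\eta_jA_j(p)+\xi A_d(p),
\]
depending smoothly on a parameter $p$ in an open ball. We always assume
that $L$ is hyperbolic and noncharacteristic: $A$ has real eigenvalues
for real $(\eta,\xi)$, and $A_d$ is invertible. The system is
\emph{symmetric} if there is a smooth positive definite $S(p)$ such that
all the $SA_j$ are self-adjoint.

Write $\zeta=(\tau,\eta,\gamma)$, let $S^d_+$ be the half sphere
$\{|\zeta|=1,\ \gamma>0\}$, and define $G(p,\zeta)$ by
\begin{equation}\label{G}
L(p,\tau-i\gamma,\eta,\xi)=A_d(p)\big(\xi\Id+G(p,\zeta)\big).
\end{equation}
For $\gamma>0$, hyperbolicity excludes real eigenvalues of $G$. The
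\emph{stable subspace} $\EE_-(p,\zeta)$ is the spectral subspace of $G$
for the lower half plane. By connectedness its dimension is a constant
$N_+$. The boundary value problem is
\begin{equation}\label{bvp}
\partial_xu+iG(p,\zeta)u=f\quad (x>0),\qquad M(p,\zeta)u(0)=g,
\end{equation}
where $M$ is a surjective $N_+\times N$ matrix, smooth up to $\gamma=0$.

\begin{defi}
Let $\omega$ be a compact set of parameters. The uniform Lopatinski
condition holds on $\omega$ if there is $C$ such that
\begin{equation}\label{lop}
|h|\le C|M(p,\zeta)h|\qquad\text{for }(p,\zeta)\in\omega\times S^d_+,
\quad h\in\EE_-(p,\zeta).
\end{equation}
The maximal estimate holds on $\omega$ if all solutions
$u\in H^1(\RR_+)$ of \eqref{bvp} satisfy
\begin{equation}\label{max}
\gamma\|u\|^2+|u(0)|^2\lesssim\gamma^{-1}\|f\|^2+|g|^2 .
\end{equation}
\end{defi}

Here $\|\cdot\|$ is the norm of $L^2(\RR_+)$, and the constant in
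$\lesssim$ is uniform on $\omega\times S^d_+$. Condition \eqref{lop} is
equivalent to a positive lower bound for $|\det(\EE_-,\ker M)|$. Indeed,
that number is the product of the singular values of the orthogonal
projection $\EE_-\to(\ker M)^\perp$, and each of them is at most $1$.

\subsection{Symmetrizers}

Scalar products are linear in the first variable, and
$\im X=(X-X^*)/2i$. A \emph{symmetrizer} for $G$ is a self-adjoint matrix
$\Sigma(p,\zeta)$ such that, with constants $C,c>0$,
\[
|\Sigma|\le C,\qquad \im(\Sigma G)\ge c\gamma\Id\qquad(\gamma>0).
\]
If $u\in H^1(\RR_+)$ and $\partial_xu+iGu=f$, then
\[
\partial_x\la\Sigma u,u\ra
=2\la\im(\Sigma G)u,u\ra+2\re\la\Sigma f,u\ra
\ge c\gamma|u|^2-\frac{C^2}{c\gamma}|f|^2 .
\]
Integration gives Friedrichs' inequality
\begin{equation}\label{energy}
c\gamma\|u\|^2+\la\Sigma u(0),u(0)\ra\le\frac{C^2}{c\gamma}\|f\|^2 .
\end{equation}

\subsection{Proof of the maximal estimate}

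\begin{theo}[First Main Theorem]\label{first}
Let $L$ be symmetric. If the uniform Lopatinski condition holds on
$\omega$, then the maximal estimate holds on $\omega$.
\end{theo}

\begin{proof}
The matrix $\Sigma=-SA_d$ is a symmetrizer for $G$, and $-\Sigma^{-1}$ is
a symmetrizer for $G^*$, because
\begin{equation}\label{fried}
\im(\Sigma G)=\gamma S,\qquad
\im(-\Sigma^{-1}G^*)=\im(G\Sigma^{-1})=\gamma\,\Sigma^{-1}S\Sigma^{-1}.
\end{equation}
Write $u(0)=h+v$ with $h\in\EE_-$ and $v\perp\EE_-$. The space
$\EE_-^\perp$ is invariant under $G^*$. The eigenvalues of $G^*$ on it
are the conjugates of those of $G$ on $\CC^N/\EE_-$, so they lie in the
lower half plane. Hence $w(x)=e^{-ixG^*}v$ decays exponentially, and
\eqref{energy} for $G^*$ gives $\gamma\|w\|^2\lesssim|v|^2$. Since
$\partial_x\la u,w\ra=\la f,w\ra$,
\[
|v|^2=\la u(0),w(0)\ra=-\int_0^\infty\la f,w\ra\,dx
\lesssim\gamma^{-1/2}\|f\|\,|v| .
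\]
By \eqref{lop}, $|h|\lesssim|g-Mv|$. Therefore
$|u(0)|^2\lesssim\gamma^{-1}\|f\|^2+|g|^2$, and \eqref{energy} for $G$
bounds $\gamma\|u\|^2$ by the same quantity.
\end{proof}

\begin{rem}
Taking for $\omega$ a neighborhood of a point $p_0$ gives
\cite[Theorem 4.2]{MZ2}, without its assumptions on the roots. The
Lopatinski condition ``at $p_0$'' in that theorem must be read as the
condition on some neighborhood of $p_0$; compare
\cite[Definition 4.1 and Remark 4.3]{MZ2}. If it is imposed only on
$\{p_0\}$, the conclusion for nearby $p$ remains true when all roots are
geometrically regular or totally nonglancing (Theorem \ref{second}). It
can fail when linearly splitting roots are present (Appendix A).
\end{rem}

\section{Multiple eigenvalues and boundary blocks}

In this section we prepare the construction of smooth symmetrizers.

\subsection{Two classes of roots}

A \emph{root} at $\up$ is a real $(\utau,\ueta,\uxi)\ne0$ at which
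$\Delta=\det L(\up,\cdot)$ vanishes. Let $m$ be its multiplicity in
$\tau$, and put $\uL=L(\up,\utau,\ueta,\uxi)$. Let $\underline\Delta$ be
the homogeneous term of degree $m$ in the Taylor expansion of $\Delta$ at
the root. We write $dt=(1,0,0)$ and $dx=(0,0,1)$.

\begin{defi}[\cite{MZ2}]
i) The root is geometrically regular if, near $(\up,\ueta,\uxi)$, the $m$
eigenvalues of $A$ close to $-\utau$ are given by smooth real functions
$\lambda_j(p,\eta,\xi)$, with smooth linearly independent eigenvectors
$e_j(p,\eta,\xi)$, all analytic in $\xi$.

ii) The root is totally nonglancing if $dx$ or $-dx$ lies in the
connected component of $dt$ in $\{\underline\Delta\ne0\}$.
\end{defi}

As usual, analyticity in i) means that the functions extend smoothly, and
holomorphically in $\xi$, to a complex neighborhood of $\uxi$.

\begin{lem}\label{definite}
Let $L$ be symmetric. A root is totally nonglancing if and only if the
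form $\la SA_dh,h\ra$ is definite on $\ker\uL$.
\end{lem}

\begin{proof}
Use a basis, orthonormal for $S(\up)$, whose first $m$ vectors span
$\ker\uL$. Then $\uL=\diag(0,D)$ with $D$ invertible. For
$\theta\in\RR^{d+1}$ the matrix $L(\up,\theta)$ is self-adjoint; let
$L'(\theta)$ be its upper left $m\times m$ block. By Schur's formula,
\[
\det\big(\uL+L(\up,\theta)\big)=\det D\,\det L'(\theta)+O(|\theta|^{m+1}),
\]
so $\underline\Delta=\det D\,\det L'$. The set $\{L'>0\}$ is convex,
contains $dt$, and is open and closed in $\{\det L'\neq0\}$. It is
therefore the component of $dt$. Finally, $L'(dx)$ is the matrix of the
form in the statement.
\end{proof}

\subsection{Block reduction}

Write $q=(p,\zeta)$. Fix $\uq=(\up,\uzeta)$ with
$\uzeta\in\overline S^d_+$, and an eigenvalue $-\uxi\in\CC$ of $G(\uq)$,
of algebraic multiplicity $n$. The Riesz projector for the eigenvalues
close to $-\uxi$ provides, near $\uq$, a smooth $N\times n$ matrix $V(q)$
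of rank $n$ such that
\begin{equation}\label{block}
GV=VG^\flat,\qquad G^\flat=-\uxi\,\Id-B(q),\qquad B(\uq)\text{ nilpotent}.
\end{equation}
By a constant change of basis we can make $|B|$ as small as we wish near
$\uq$. This is the only reduction of $G$ that we use. Let $n_+$ be the
number of eigenvalues of $G^\flat$ in the lower half plane for $q$ near
$\uq$ and $\gamma>0$; it does not depend on $q$.

\begin{defi}
The block $G^\flat$ has property (K) if there are a subspace
$\FF\subset\CC^n$ with $\dim\FF\le n_+$, and symmetrizers $\Sigma^\kappa$
$(\kappa\ge1)$ for $G^\flat$, smooth near $\uq$, such that
\begin{equation}\label{K}
\la\Sigma^\kappa(\uq)h,h\ra\ge c\kappa\dist(h,\FF)^2-C|h|^2,
\qquad h\in\CC^n,
\end{equation}
with $c,C>0$ independent of $\kappa$.
\end{defi}

\section{Smooth symmetrizers}

We verify property (K) for each type of block, and then assemble the
blocks.

\subsection{Elliptic and totally nonglancing modes}

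\begin{prop}\label{easy}
The block has property (K) if $\uxi$ is not real, or if $L$ is symmetric
and $(\utau,\ueta,\uxi)$ is a totally nonglancing root with
$\underline\gamma=0$.
\end{prop}

\begin{proof}
{\bf a)} It suffices to find a smooth symmetrizer $\Sigma$ that is
definite at $\uq$. If it is positive, take $\FF=\{0\}$ and
$\Sigma^\kappa=\kappa\Sigma$. Suppose it is negative. For $\gamma>0$, the
relation $G^\flat h=zh$ with $h\ne0$ implies
$(\im z)\la\Sigma h,h\ra>0$. Hence $n_+=n$, and we take $\FF=\CC^n$ and
$\Sigma^\kappa=\Sigma$.

{\bf b)} If $\uxi\notin\RR$, arrange that $|B|\le|\im\uxi|/2$ and take
$\Sigma=-\sgn(\im\uxi)\Id$.

{\bf c)} In the totally nonglancing case take $\Sigma=-V^*SA_dV$. By
\eqref{fried}, $\im(\Sigma G^\flat)=\gamma V^*SV$. If
$h=(\uxi\Id+G(\uq))h'$ belongs to $\ker\uL$, then
\[
\la SA_dh,h\ra=\la S\uL h',h\ra=\la h',S\uL h\ra=0,
\]
so $h=0$ by Lemma \ref{definite}. Thus $-\uxi$ is semisimple and the
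range of $V(\uq)$ is $\ker\uL$. The same lemma now shows that
$\Sigma(\uq)$ is definite.
\end{proof}

\subsection{Geometrically regular modes}

Suppose that $\underline\gamma=0$ and that $(\utau,\ueta,\uxi)$ is a
geometrically regular root. The $e_j$ form a basis of the range of the
Riesz projector of $A$ for the eigenvalues close to $-\utau$. Write this
projector as $\sum_j e_j\ell_j$. The rows $\ell_j$ are smooth,
holomorphic in $\xi$, and satisfy $\ell_jA=\lambda_j\ell_j$. Put
$\xi=\uxi+s$ and
\[
\mu_j(q,s)=\tau-i\gamma+\lambda_j(p,\eta,\uxi+s).
\]

We first consider a single branch, and omit $j$ and $q$ from the
notation. In the expansion $\mu(s)=\sum_{a\ge0}\mu_as^a$,
\begin{equation}\label{real}
\im\mu_0=-\gamma,\qquad \mu_a\in\RR\quad(a\ge1).
\end{equation}
Choose $\delta>0$ such that the functions $\mu$ and $\ell$ of all the
branches are holomorphic near $\{|s|\le\delta\}$, and arrange that
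$|B|\le\delta/2$. By Cauchy's estimates, all the series below converge
near $\uq$ together with their derivatives in $q$.

From $\ell L=\mu\ell$, \eqref{G} and \eqref{block} we get
\begin{equation}\label{left}
\mu(s)\,\ell(s)V=\ell(s)A_dV\,(s\Id-B).
\end{equation}
For a series of rows $R(s)=\sum R_as^a$, set $R[B]=\sum R_aB^a$. This
substitution sends $\mu(s)R(s)$ to $R[B]\mu(B)$, and $R(s)(s\Id-B)$ to
$0$. Applied to \eqref{left}, it shows that the smooth row
$y=(\ell V)[B]$ satisfies
\begin{equation}\label{scalar}
y\,\mu(B)=0 .
\end{equation}
In other words, $v(x)=ye^{ixB}h$ solves the scalar equation
$\mu(-i\partial_x)v=0$. Up to sign, the energy flux of that equation is
given by the self-adjoint matrix
\begin{equation}\label{theta}
\Theta=-\sum_{a,b\ge0}\mu_{a+b+1}\,(yB^b)^*(yB^a).
\end{equation}
For a polynomial $\phi$, let $\Theta^\phi=\phi(B)^*\Theta\,\phi(B)$. It
corresponds to the flux of the solution $\phi(-i\partial_x)v$.

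\begin{lem}\label{flux}
For all $q$ near $\uq$ and every polynomial $\phi$,
\[
\im(\Theta^\phi G^\flat)=\gamma\,\big(y\phi(B)\big)^*\big(y\phi(B)\big).
\]
\end{lem}

\begin{proof}
In $B^*\Theta-\Theta B$ the terms with $a+b+1=r$ telescope. Using
\eqref{real} and \eqref{scalar},
\begin{equation}\label{tele}
B^*\Theta-\Theta B=\sum_{r\ge1}\mu_r\big(y^*yB^r-(yB^r)^*y\big)
=(\overline{\mu_0}-\mu_0)\,y^*y=2i\gamma\,y^*y .
\end{equation}
Since $\uxi$ is real, the left side equals $2i\im(\Theta G^\flat)$. This
is the case $\phi=1$. The general case follows because $\phi(B)$ commutes
with $G^\flat$.
\end{proof}

The identity is exact, so $\phi$ can be chosen by looking at the base
point alone. At $q=\uq$, the function $\mu$ vanishes at $s=0$ to a finite
order $\nu\ge1$, since $\Delta$ is a nonzero polynomial in $\xi$. Let
$\varepsilon$ be the sign of $\mu_\nu$, and put
\begin{equation}\label{k}
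k=\lceil\nu/2\rceil\ \text{ if }\varepsilon=1,\qquad
k=\lfloor\nu/2\rfloor\ \text{ if }\varepsilon=-1 .
\end{equation}
At $\uq$ the matrix $\mu(B)$ is $B^\nu$ times an invertible matrix, so
$yB^\nu=0$ there.

\begin{lem}\label{hilbert}
There are constants $c,C>0$ and, for each $\kappa\ge1$, a real polynomial
$\phi$ such that, at $q=\uq$,
\[
\la\Theta^\phi h,h\ra\ge c\kappa\sum_{k\le a<\nu}|yB^ah|^2-C|h|^2 .
\]
\end{lem}

\begin{proof}
{\bf a)} Put $Y_a=yB^ah$, so that $Y_a=0$ for $a\ge\nu$. Set $\mu_a=0$
for $a<0$. For $r\ge0$,
\[
\la\Theta B^rh,h\ra=-\sum_{a,b\ge0}\mu_{a+b+1}Y_{a+r}\overline{Y_b}
=-\sum_{0\le a,b<\nu}\mu_{a+b+1-r}Y_a\overline{Y_b}.
\]
The terms with $a<r$ added in the last sum vanish, because for them
$a+b+1-r<\nu$. By \eqref{tele}, $B^*\Theta=\Theta B$ at $\uq$, so
$\Theta^\phi=\Theta\,\phi^2(B)$ when $\phi$ is real. By linearity,
\begin{equation}\label{hankel}
\la\Theta^\phi h,h\ra
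=-\sum_{0\le a,b<\nu}(\phi^2\mu)_{a+b+1}Y_a\overline{Y_b},
\end{equation}
where the subscript denotes a Taylor coefficient at $s=0$.

{\bf b)} Define
\[
\rho(s)=\varepsilon\frac{s^\nu}{\nu}-\sum_{\nu<r<2\nu}\frac{s^r}{r},
\qquad H(Z)=-\sum_{0\le a,b<\nu}\rho_{a+b+1}Z_a\overline{Z_b}.
\]
By \eqref{k}, $-\rho_{a+b+1}=1/(a+b+1)$ whenever $k\le a,b<\nu$. Thus, on
the subspace $\{Z_a=0\text{ for }a<k\}$, the form $H$ equals
$\int_0^1|\sum Z_at^a|^2dt$ and is positive definite. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{H}
H(Z)\ge c\sum_{a\ge k}|Z_a|^2-C\sum_{a<k}|Z_a|^2,\qquad Z\in\CC^\nu .
\end{equation}
The real analytic function $\kappa^{-2k}\rho(\kappa s)/\mu(s)$ is
positive at $s=0$. Let $\phi$ be the Taylor polynomial of order $\nu-1$
of its square root. Then
$\phi^2\mu=\kappa^{-2k}\rho(\kappa s)+O(s^{2\nu})$, and \eqref{hankel}
equals $H(Z)$ with $Z_a=\kappa^{a-k+1/2}Y_a$. We have
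$|Z_a|^2\ge\kappa|Y_a|^2$ for $a\ge k$ and $|Z_a|\le|Y_a|$ for $a<k$, so
the lemma follows from \eqref{H}.
\end{proof}

We now restore the index $j$ and add the branches.

\begin{prop}\label{regular}
A block associated with a geometrically regular root has property (K).
\end{prop}

\begin{proof}
{\bf a)} We show that at $\uq$ the map
\begin{equation}\label{inj}
h\mapsto\big(y_jB^ah\big)_{1\le j\le m,\ 0\le a<\nu_j}
\end{equation}
is injective. Since $y_jB^{\nu_j}=0$, its kernel is invariant under the
nilpotent matrix $B$. If the kernel is not trivial, it contains some
$h\ne0$ with $Bh=0$. Then $Vh\in\ker\uL$, and $\ell_jVh=y_jh=0$ at $s=0$
for all $j$. Hence $Vh=\sum_j e_j\ell_jVh=0$, a contradiction.

{\bf b)} Let $\phi_j$ be given by Lemma \ref{hilbert}, and set
\begin{equation}\label{formula}
\Sigma^\kappa=\sum_{j=1}^m\Big(\Theta_j^{\phi_j}
+\sum_{0\le a<\nu_j}(B^*)^a\Theta_jB^a\Big).
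\end{equation}
By Lemma \ref{flux}, $\im(\Sigma^\kappa G^\flat)=\gamma E^\kappa$, where
$E^\kappa$ is smooth and
\[
\la E^\kappa h,h\ra\ge\sum_j\sum_{a<\nu_j}|y_jB^ah|^2\ge c|h|^2
\]
near $\uq$, by a). So $\Sigma^\kappa$ is a smooth symmetrizer. Let $\FF$
be the space of all $h$ such that, at $\uq$, $y_jB^ah=0$ for all $j$ and
all $a\ge k_j$. The inner sums in \eqref{formula} do not depend on
$\kappa$, so Lemma \ref{hilbert} gives \eqref{K}. The injectivity of
\eqref{inj} gives $\dim\FF\le\sum k_j$.

{\bf c)} It remains to check that $n_+=\sum k_j$. Near $(\uq,0)$, both
$\det(s\Id-B)$ and $\prod_j\mu_j(q,s)$ equal $\det L$ up to nonvanishing
factors. Take $q=(\up,\utau,\ueta,\gamma)$ with $\gamma>0$ small. Then
$n_+$ is the total number of small solutions with $\im s>0$ of the $m$
equations $\mu_j(\uq,s)=i\gamma$. For one branch, Rouch\'e's theorem
shows that the small solutions are $\gamma^{1/\nu}(\sigma+o(1))$, where
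$\mu_\nu\sigma^\nu=i$. The $\nu$ numbers $\sigma$ have arguments
$(\varepsilon\pi/2+2\pi r)/\nu$. None is real, and exactly $k$ of them
lie in the upper half plane.
\end{proof}

\subsection{Global symmetrizers}

Let $\Pi_-$ be the orthogonal projector on $\EE_-$, and let
$\Pi_+=\Id-\Pi_-$. Symmetrizers $\Sigma^\kappa$ $(\kappa\ge1)$ form a
\emph{K-family} if $\Sigma^\kappa\ge\kappa\Pi_+-\Pi_-$. A \emph{Kreiss
symmetrizer} is a symmetrizer with $\Sigma+CM^*M\ge c\,\Id$ for some
$C,c>0$.

\begin{theo}[Second Main Theorem]\label{second}
Suppose that $L$ is symmetric and that each root at $p_0$ is
geometrically regular or totally nonglancing. Then $p_0$ has a compact
neighborhood $\omega$ with the following properties.

i) The bundle $\EE_-$ extends continuously to
$\omega\times\overline S^d_+$.

ii) There is a K-family of symmetrizers, smooth on
$\omega\times\overline S^d_+$.

iii) If the uniform Lopatinski condition holds on $\{p_0\}$, then, after
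shrinking $\omega$, there is a Kreiss symmetrizer, smooth on
$\omega\times\overline S^d_+$, and the maximal estimate holds on
$\omega$.

Symmetry is not needed if all roots at $p_0$ are geometrically regular.
\end{theo}

\begin{proof}
{\bf a)} A root close to a geometrically regular one is geometrically
regular: keep the branches that pass through it. A root close to a
totally nonglancing one is totally nonglancing, by Lemma \ref{definite},
since limits of unit vectors in $\ker L$ belong to $\ker\uL$. By
homogeneity and compactness, the hypothesis therefore holds at all points
of a closed ball $\omega$ centered at $p_0$.

Fix $\uq\in\omega\times\overline S^d_+$. By Propositions \ref{easy} and
\ref{regular}, every block of $G$ at $\uq$ has property (K). Take direct
sums and return to the original basis. This gives a space
$\FF\subset\CC^N$ with $\dim\FF\le N_+$, and smooth local symmetrizers
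$\Sigma^\kappa$ for $G$ satisfying \eqref{K}.

{\bf b)} By \eqref{energy} with $f=0$, the form $\Sigma^\kappa(q)$ is
nonpositive on $\EE_-(q)$ when $\gamma>0$. If $q$ is so close to $\uq$
that $|\Sigma^\kappa(q)-\Sigma^\kappa(\uq)|\le1$, then \eqref{K} yields
\[
\dist(h,\FF)^2\le\frac{C+1}{c\kappa}\,|h|^2,\qquad h\in\EE_-(q).
\]
Since $\kappa$ is arbitrary and $\dim\FF\le\dim\EE_-(q)$, the two
dimensions are equal and $\EE_-(q)\to\FF$ as $q\to\uq$. Thus $\Pi_-$ has
a limit at every point of the closure of its domain, which proves i).

{\bf c)} Given $\kappa$, the estimate \eqref{K} shows that for $\kappa'$
large the matrix
\[
(2C)^{-1}\Sigma^{\kappa'}-(\kappa\Pi_+-\Pi_-)
\]
is positive definite at $\uq$. By i), it is so near $\uq$. Patching these
local symmetrizers with a finite smooth partition of unity on
$\omega\times\overline S^d_+$ proves ii).

{\bf d)} If \eqref{lop} holds on $\{p_0\}$, then by i) and compactness it
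holds, with a larger constant, on $\omega\times\overline S^d_+$ for a
smaller ball $\omega$. Hence
$|\Pi_-h|^2\le C_1(|Mh|^2+|\Pi_+h|^2)$ for all $h$. For
$\kappa\ge2C_1+1$, the symmetrizer of ii) satisfies
\[
\Sigma^\kappa+2C_1M^*M\ge(\kappa-2C_1)\Pi_++\Pi_-\ge\Id .
\]
It is thus a Kreiss symmetrizer, and \eqref{energy} gives \eqref{max}.
Symmetry was used only for totally nonglancing roots.
\end{proof}

\begin{rem}
Simple roots, and semisimple roots of constant multiplicity, are
geometrically regular. The last assertion of the theorem therefore
provides the symmetrizers of \cite{Kr, Ra} for strictly hyperbolic
systems, and those of \cite{Me1} for constant multiplicities.
\end{rem}

\begin{rem}
On each block we found $\im(\Sigma G^\flat)=E$ or $\gamma E$, with $E$
smooth and positive definite. With a partition of unity of the form
$\sum\chi_r^2=1$, the global $\im(\Sigma G)$ is consequently a finite sum
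of terms $W^*EW$ and $\gamma W^*EW$, with $W$ smooth and $E$ positive
definite on the support of $W$. This is the refinement recorded in
\cite[Remark 5.9]{MZ2} for use with variable coefficients.
\end{rem}

\appendix
\section{Appendix A. Dependence on the parameter}

We show that, under the structural assumptions of
\cite[Theorem 4.2]{MZ2}, the uniform Lopatinski condition on the single
point $\{p_0\}$ does not imply the maximal estimate for nearby $p$.

Recall the remaining definitions of \cite{MZ2}, with $L'$ as in the proof
of Lemma \ref{definite}. A root is \emph{nonglancing} if $L'(dx)$ is
invertible. It is \emph{linearly splitting} transversally to a manifold
$\mathcal M$ if the eigenvalue continues along $\mathcal M$ as a
semisimple eigenvalue of constant multiplicity, and $L'(0,\eta,\xi)$ has
simple eigenvalues for every $(\eta,\xi)$ not tangent to $\mathcal M$.

Take $d=3$, $N=4$, $p\in\RR$, $p_0=0$, and
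\[
A=\diag\big(T(\eta_2,\xi),\ p\eta_1\Id+T(\eta_2,\xi+\eta_1)\big),\qquad
T(\eta_2,\xi)=\begin{pmatrix}\xi&\eta_2\\ \eta_2&-\xi\end{pmatrix},
\]
\[
Mu=(u_1-u_2-u_4,\ u_3+u_2+u_4).
\]
The system is symmetric and noncharacteristic. Off the lines
$\{\eta_2=\xi=0\}$ and $\{\eta_2=\xi+\eta_1=0\}$, each block has simple
eigenvalues, so all roots are geometrically regular. On either line, for
$p=0$, there are two simple eigenvalues $\pm\eta_1$ and a double
eigenvalue $0$. For the double eigenvalue, $L'(0,\cdot)$ is the
corresponding block $T$. This root is therefore nonglancing and linearly
splitting transversally to the line.

Put $z_1=\tau-i\gamma$ and $z_2=z_1+p\eta_1$. Each block has a stable
line, on which the form $\diag(1,-1)$ is positive by \eqref{energy}.
Hence
\[
\EE_-=\{(a,w_1a,b,w_2b):a,b\in\CC\},\qquad |w_j|<1 .
\]
Eliminating $\xi$ from the eigenvector equation gives
\begin{equation}\label{w}
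\eta_2(1+w_j^2)+2z_jw_j=0 .
\end{equation}
This equation has at most one solution in the open unit disc, so it
determines $w_j$. In the coordinates $(a,b)$, the restriction of $M$ to
$\EE_-$ has bounded entries and determinant $1-w_1+w_2$.

For $p=0$ we have $w_1=w_2$. The determinant equals $1$, and the uniform
Lopatinski condition holds on $\{0\}$. For $p\ne0$, take
$(\tau,\eta_1,\eta_2,\gamma)=(3,-6/p,-4,1)$, which can be rescaled to lie
in $S^3_+$. Then $z_1=3-i$ and $z_2=-3-i$, and \eqref{w} gives
$w_1=(1+i)/2$ and $w_2=(-1+i)/2$. The determinant vanishes. So
\eqref{bvp} has a nonzero decaying solution with $f=0$ and $g=0$, and the
maximal estimate fails for every $p\ne0$.

\end{document}
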